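\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\PG}[2]{\mathrm{PG}(#1,\,#2)}
\newcommand{\PGv}[1]{\mathrm{PG}(#1)}
\newcommand{\AG}[2]{\mathrm{AG}(#1,\,#2)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fat}{\mathfrak{F}}

\begin{document}

\title{Short Proofs on Extensions of Additive Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alderson recently showed that an extendable additive code need not have an additive extension. He constructed such an $(n,2,d)_{q^2/q}$-code for every square $q$, and such a $(30,2,24)_{8/2}$-code. We give short, self-contained proofs of these results with the same parameters. The first reduces to completing a $2\times4$ matrix to an invertible one, and the second to a trace identity on the Klein quadric. His theorem that no such $(n,3,d)_{4/2}$-code exists reduces to finding six points with sum zero. We also show that examples exist for all $k,m\ge2$ and all $q$, except possibly when $m=2$ and $q$ is prime.
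\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and let $k,m$ be positive integers. An \textit{$(n,k,d)_{q^m}$-code} consists of $q^{km}$ words of length $n$ over an alphabet of size $q^m$, and has minimum Hamming distance $d$. When the words form a $\GF q$-subspace of $\GF{q^m}^n$ we speak of an \textit{additive $(n,k,d)_{q^m/q}$-code}. Such a code is \textit{nondegenerate} if each coordinate takes a nonzero value, and \textit{faithful} if each coordinate takes every value. An \textit{extension} of a code is an $(n+1,k,d+1)_{q^m}$-code obtained by appending one symbol to each word, and a code that has one is \textit{extendable}. We are concerned with the following question.

\begin{quote}
\textit{For which $q$, $m$ and $k$ does every extendable additive code have an additive extension?}
\end{quote}

Alderson and G\'acs~\cite{AG} proved that this is always so for $m=1$, that is, for linear codes. The case $m\geq 2$ was taken up by Alderson~\cite{A}, using the Alderson--Bruen--Silverman (ABS) model~\cite{ABS}. His main result is that the linear theorem does not carry over.

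\begin{thm}[{\cite[Theorems 6.6 and 7.7]{A}}]\label{thm:main}
For each of the following parameter sets there is a faithful additive code, with nonzero weights $d$ and $n$, that is extendable but has no additive extension:
\begin{itemize}
\item[(i)] $(n,2,d)_{q^2/q}$, where $q=t^2$ for any prime power $t$, and
\[
n=t^4(t-1)^2(t^2+t+1),\qquad d=n-t^3(t-1);
\]
\item[(ii)] $(30,2,24)_{8/2}$.
\end{itemize}
\end{thm}

He complemented this with three affirmative cases.

\begin{thm}[{\cite[Theorem 4.2, Proposition 4.4, Theorem 5.5]{A}}]\label{thm:small}
Every extendable additive $(n,2,d)_{4/2}$-, $(n,2,d)_{9/3}$- or $(n,3,d)_{4/2}$-code has an additive extension.
\end{thm}

We prove both theorems from the definitions. The only earlier proofs known to us are those of~\cite{A}. We keep the codes of that paper, in different coordinates, and its elementary translation of the problem into geometry (Section~\ref{sec:ABS}). We also keep its already short argument for $k=2$ in Theorem~\ref{thm:small}. What we replace are its three long arguments.

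For $(n,3,d)_{4/2}$-codes, \cite{A} uses a lemma on Sidon sets, two quotient geometries and an analysis of fibre sizes. In Section~\ref{sec:small} we observe that six points with sum zero already do the job, and we find them by a dimension count. The existence of the six points is a known zero-sum result: see Sidorenko~\cite{Sid}, who treats such problems in greater generality, likewise through binary codes with a forbidden weight.

For square $q$, \cite{A} studies a scattered linear set, proves that each point off it lies on a unique secant, and counts tangents in order to count external lines. In Section~\ref{sec:square} we write vectors as matrices over $\GF t$, as is customary for rank-metric codes, and read off the parameters directly.

For the code of length $30$, \cite{A} uses a case analysis on Hamming weights, a classification of subspaces by labellings of $K_4$, and a tiling. In Section~\ref{sec:klein} we recognize the configuration as the Klein quadric. The case analysis becomes a parity argument, the classification is not needed, and the new coordinate is simply $y+x^6$.

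Section~\ref{sec:general}, which is not needed for the two theorems, gives counterexamples for further parameters. Section~\ref{sec:remarks} records what is left open.

\section{The ABS Model and Extensions}\label{sec:ABS}

This section condenses \cite[Sections 2 and 3]{A}. Let $V=\GF q^{km}$ and $\Pi=\PGv V$. We identify a set of points of $\Pi$ with the set of nonzero vectors that represent them.

An additive code $C$ is the image of an injective map $v\mapsto(\rho_1(v),\ldots,\rho_n(v))$, where each $\rho_j:V\to\GF{q^m}$ is $\GF q$-linear. Its \textit{dual system} $\Gamma$ is the list of kernels $K_j=\ker\rho_j$. A point is \textit{$s$-fold} if it lies in exactly $s$ members of $\Gamma$. The words of $u\neq v$ are at distance $n-s$ when $u-v$ is $s$-fold. So $n-d$ is the largest $s$ that occurs, and we write $\Fat$ for the set of $(n-d)$-fold points, the \textit{fat points}.

The kernels of linear maps $V\to\GF{q^m}$ are exactly the subspaces of codimension at most $m$. Hence any list of subspaces of codimension $m$ with no common point is the dual system of a faithful code.

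A map $f$ defined on $V$ is a \textit{colouring for} a point set $F$ if $f(u)\neq f(v)$ whenever $u-v\in F$.

\begin{lem}\label{lem:ext}
$C$ is extendable if and only if there is a colouring for $\Fat$ with at most $q^m$ colours. It has an additive extension if and only if some subspace of codimension $m$ misses $\Fat$.
\end{lem}

\begin{proof}
Append a symbol $f(v)\in\GF{q^m}$ to the word of $v$. The minimum distance rises to $d+1$ exactly when $f$ separates all pairs at distance $d$, that is, when $f$ is a colouring for $\Fat$. The new code is additive exactly when $f$ is linear, and a linear $f$ is a colouring exactly when its kernel misses $\Fat$.
\end{proof}

\begin{rem}
The characterization of ABS models in \cite[Theorem 2.8]{A} is not used below, but its proof is quickly recalled. An ABS model of an arbitrary $(n,k,d)_{q^m}$-code $C'$ is a bijection $\phi:V\to C'$ such that the fibres of each coordinate $\phi_j$ are the cosets of a proper subspace $K_j$. Nondegenerate additive codes have one, and having one is preserved by equivalence (permuting coordinates and renaming the symbols in each). Conversely, $\phi_j$ takes $|V/K_j|\le q^m$ values, so $K_j$ is the kernel of a nonzero linear map $\rho_j:V\to\GF{q^m}$. As $\phi_j$ and $\rho_j$ have the same fibres, they differ by a renaming of symbols. So $C'$ is equivalent to a nondegenerate additive code, which is faithful exactly when every $K_j$ has codimension $m$.
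\end{rem}

\section{Small Extendable Codes are Additively Extendable}\label{sec:small}

For $T\subseteq V$, let $D(T)$ be the set of points of $\Pi$ represented by differences of distinct elements of $T$.

\begin{lem}\label{lem:solid}
If $T$ is a set of $16$ points of $\AG62$, then $D(T)$ contains a solid.
\end{lem}

\begin{proof}
Call $S\subseteq T$ a \textit{relation} if it has even size and sum zero. These are $7$ linear conditions on the characteristic vector of $S$, so the relations form a binary linear code of length $16$ and dimension at least $9$. This code is too large to lie in its dual, so two relations $A,B$ have odd intersection. Since
\[
|A|+|B|-|A\triangle B|=2|A\cap B|,
\]
some relation has size $2$ modulo $4$. Let $S$ be a smallest one. It contains no relation $R\neq\emptyset,S$, since $R$ or $S\setminus R$ would be a smaller one. The relations inside $S$ form a space of dimension at least $|S|-7$, so $|S|\le8$. Two distinct points do not have sum zero, so $S=\{a_1,\ldots,a_6\}$.

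The sum of two of the vectors $a_i+a_j$ $(i<j)$, taken from different pairs, is again such a vector:
\[
(a_1+a_2)+(a_1+a_3)=a_2+a_3,\qquad (a_1+a_2)+(a_3+a_4)=a_5+a_6 .
\]
In particular it is nonzero. So these $15$ vectors are distinct, and together with $0$ they form a subspace of dimension $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In a colouring for $\Fat$ with $q^2$ colours, some set $T$ of $q^{2k-2}$ vectors has a single colour, so that $D(T)$ misses $\Fat$. By Lemma~\ref{lem:ext} it is enough to find a $(2k-3)$-flat in $D(T)$. For $k=3$ this is Lemma~\ref{lem:solid}.

For $k=2$ we argue as in~\cite{A}. If $q+1$ points of $T$ lie in an affine plane, then by pigeonhole $D(T)$ contains its line at infinity. This settles $q=2$. If $q=3$ and no four points of $T$ are coplanar, then the $36$ pairs in $T$ have distinct directions. The other $4$ points of $\PG33$ lie on at most $52$ of its $130$ lines, so some line lies in $D(T)$.
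\end{proof}

\section{Matrix Rank: Counterexamples for Square $q$}\label{sec:square}

Let $q=t^2$ and $V=\GF q^4$, and fix $\omega\in\GF q\setminus\GF t$. Write $v\in V$ as $a+\omega b$ with $a,b\in\GF t^4$, and let $M(v)$ be the $2\times4$ matrix with rows $a$ and $b$. The \textit{rank} of $v$ is the rank of $M(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\textit{The code.} Let $\Gamma$ consist of the lines of $\PG3q$ that lie in no plane with an equation over $\GF t$. Thus $v,w$ form a basis of a member of $\Gamma$ exactly when $v\cdot x=w\cdot x=0$ has no nonzero solution $x\in\GF t^4$, that is, when the $4\times4$ matrix formed by $M(v)$ and $M(w)$ is invertible. Hence
\[
n=\frac{|\mathrm{GL}(4,t)|}{|\mathrm{GL}(2,q)|}=(t^4-t)(t^4-t^3)=t^4(t-1)^2(t^2+t+1).
\]
For a given $v\neq0$ there are $(t^4-t^2)(t^4-t^3)$ such $w$ if $v$ has rank $2$, and none otherwise. Each member of $\Gamma$ through $v$ accounts for $q^2-q=t^4-t^2$ of them. So vectors of rank $2$ are $(t^4-t^3)$-fold and vectors of rank $1$ are $0$-fold. The code with dual system $\Gamma$ therefore has the stated parameters and weights, and $\Fat$ is the set of vectors of rank $2$.

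\smallskip
\noindent\textit{There is no additive extension.} Let $v,w$ be the reduced echelon basis of any line. Then $v+\omega w$ has entries $1$ and $\omega$ in the pivot positions, so it has rank $2$. Thus every line meets $\Fat$.

\smallskip
\noindent\textit{There is an extension.} The map $f(a+\omega b)=b$ takes $q^2$ values, and two vectors with the same value differ by a vector of rank at most $1$. Thus $f$ is a colouring for $\Fat$, and Lemma~\ref{lem:ext} completes the proof.
\end{proof}

\begin{rem}
This is the code $C_t$ of~\cite{A}. The points of rank $1$ form the Baer subgeometry $\PG3t$, and the lines of $\Gamma$ miss it. Any other line lies in a plane $x^\perp$ with $x\in\GF t^4$, and so meets $x^\perp\cap\GF t^4$ nontrivially, because the dimensions over $\GF t$ satisfy $4+3>6$. So $\Gamma$ is the set of external lines. Finally, the invertible map
\[
v\mapsto(v_1+\omega v_2,\ v_3+\omega v_4,\ v_1+\omega^tv_2,\ v_3+\omega^tv_4)
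\]
carries $\GF t^4$ onto the subspace $\{(x,y,x^t,y^t)\}$ used in~\cite{A}.
\end{rem}

\section{The Klein Quadric: A Counterexample for $q=2$}\label{sec:klein}

Let $V=\GF8^2$, viewed over $\GF2$, and put
\[
Q(x,y)=\Tr(xy),\qquad\text{where }\Tr(z)=z+z^2+z^4 .
\]
Expanding $x$ and $y$ in dual bases and naming the six coordinates suitably, we have $Q=p_{01}p_{23}+p_{02}p_{13}+p_{03}p_{12}$. So $Q=0$ is the Klein quadric.

We recall the classical Klein correspondence (see~\cite{Hir}), which is quickly checked over $\GF2$. A line $\langle a,b\rangle$ of $\PG32$ gives the zero $a\wedge b$ of $Q$ with coordinates $p_{ij}=a_ib_j+a_jb_i$, and is recovered as the row space of the matrix $(p_{ij})$. The $35$ lines thus give all $7\cdot4+7=35$ points of the quadric. The seven lines through a point $a$ give the plane $a\wedge\GF2^4$, and the seven lines in a plane $\langle a,b,c\rangle$ give the plane $\langle a\wedge b,\,a\wedge c,\,b\wedge c\rangle$.

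\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\textit{The code.} Let $\Gamma$ consist of the $30$ planes arising from the $15$ points and $15$ planes of $\PG32$. A line of $\PG32$ has three points and lies in three planes. So the points of the quadric are $6$-fold, and all other points are $0$-fold. We obtain a $(30,2,24)_{8/2}$-code with nonzero weights $24$ and $30$, for which $\Fat$ is the quadric.

\smallskip
\noindent\textit{There is no additive extension.} On a subspace of dimension $3$, each monomial of $Q$ omits one of the three variables, so the eight values of $Q$ have sum $0$. Hence $Q$ cannot equal $1$ on all seven nonzero vectors, and every plane meets $\Fat$.

\smallskip
\noindent\textit{There is an extension.} Put $f(x,y)=y+x^6\in\GF8$. If distinct vectors $(x,y)$ and $(x',y')$ have the same value, then $x\neq x'$ and
\[
Q(x+x',y+y')=\Tr\bigl((x+x')(x^6+x'^6)\bigr).
\]
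If $xx'=0$, this is $\Tr(1)=1$. Otherwise $u=x/x'$ satisfies $u^7=1\neq u$, and it is
\[
\Tr(u+u^{-1})=u+u^2+u^3+u^4+u^5+u^6=1 .
\]
Thus $f$ is a colouring for $\Fat$, and Lemma~\ref{lem:ext} completes the proof.
\end{proof}

\begin{rem}
This too is the code of~\cite{A}, whose dual system consists of the planes of $\PG52$ having only vectors of weight $3$ or $4$. These $35$ vectors are the nonzero zeros of the nondegenerate form $\sum_{i\le j}v_iv_j$, so they form a Klein quadric, and a Klein quadric has no planes other than the $30$ above~\cite{Hir}. The graph being coloured is the well-known affine polar graph $\mathrm{VO}^+(6,2)$. Its two descriptions, by a quadric and as the complement of the folded halved $8$-cube, are recorded in~\cite{Bro}.
\end{rem}

\section{Counterexamples for Non-Prime $q$ and for $m\ge3$}\label{sec:general}

If the length is not prescribed, then no particular dual system has to be found.

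\begin{lem}\label{lem:any}
Let $k\geq2$. Every set $F$ of at least two points of $\Pi$ is the set of fat points of a faithful additive $(n,k,d)_{q^m/q}$-code, for some $n$ and $d$.
\end{lem}

\begin{proof}
For each point of $F$, list all subspaces of codimension $m$ through it. Say that one point lies in $\alpha$ such subspaces and two points lie in $\beta$, so that $\beta<\alpha$. Points outside $F$ are $|F|\beta$-fold. Points of $F$ are $(\alpha+(|F|-1)\beta)$-fold, and this number lies strictly between $|F|\beta$ and $n=|F|\alpha$.
\end{proof}

For prime $q$ we use a theorem of Conway, Kleidman and Wilson~\cite{CKW}: \textit{for every prime $p$, the hyperbolic quadric of $\PG7p$ has an ovoid, that is, a set of $p^3+1$ pairwise non-orthogonal points.}

\begin{thm}\label{thm:general}
Let $k,m\ge2$, and suppose that $q$ is not prime or that $m\ge3$. Then some extendable additive $(n,k,d)_{q^m/q}$-code has no additive extension.
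\end{thm}

\begin{proof}
Call a point set $F$ in a $\GF q$-space $W$ of dimension greater than $m$ an \textit{$m$-obstruction} if it meets every subspace of codimension at most $m$, and $W$ has a colouring for $F$ with $q^m$ colours. Such a set has at least two points, so by Lemmas~\ref{lem:ext} and~\ref{lem:any} it is enough to find one in dimension $km$.

Let $F$ be an $m$-obstruction in $W$ with colouring $f$, and let $W'=W\oplus\GF q$. Then $F$ is an $m$-obstruction in $W'$, with colouring $(w,c)\mapsto f(w)$. Also, $F\cup(W'\setminus W)$ is an $(m+1)$-obstruction in $W'$, with colouring $(w,c)\mapsto(f(w),c)$, since a subspace missing it lies in $W$ and misses $F$. So two cases suffice.

\smallskip
\noindent\textit{Case $q=p^e$ with $p$ prime and $e\ge2$, $m=2$, $\dim W=4$.} As in \cite[Section~6]{A}, take the scattered subspace $U=\{(x,y,x^p,y^p):x,y\in\GF q\}$ (see~\cite{BL}), and let $F$ be the complement of $D(U)$. The $q^2$ cosets of $U$ give a colouring. If $u$ and $cu$ are nonzero elements of $U$, then $c^p=c$. So a line $K$ meets $D(U)$ in $(|U\cap K|-1)/(p-1)$ points. This number has the form $1+p+\cdots+p^{j-1}$, so it is not $1+p^e$. Hence every line meets $F$.

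\smallskip
\noindent\textit{Case $q=p$ prime, $m=3$, $\dim W=6$.} Let $F$ be the quadric of the form $Q(x,y)=x\cdot y$ on $W=\GF p^3\times\GF p^3$. It meets every plane, since a ternary quadratic form over a finite field has a nontrivial zero. Take an ovoid for the hyperbolic form $Q(w)-ab$ on $W\oplus\GF p^2$. By Witt's theorem we may assume that it contains $(w,a,b)=(0,0,1)$. Its other points are then $(w,1,Q(w))$, with $w$ in a set $T$ of size $p^3$, and non-orthogonality says that $Q(w-w')\ne0$ for distinct $w,w'\in T$. Since $Q$ vanishes on $0\times\GF p^3$, the $p^3$ translates of $T$ by this subspace are disjoint. They therefore partition $W$, and they give a colouring for $F$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

Both conditions in Lemma~\ref{lem:ext} depend only on $\Fat$, so a smaller dual system with the same fat points gives a shorter counterexample. In Section~\ref{sec:klein}, the $15$ planes arising from the points of $\PG32$ cover the quadric three times, and give a $(15,2,12)_{8/2}$-code. In Section~\ref{sec:square} with $t=2$, the set $\Fat=\PG34\setminus\PG32$ can be partitioned into $14$ lines (van Dam~\cite{vD} classified these partitions), which gives a $(14,2,13)_{16/4}$-code. So the lengths $30$ and $112$ are not minimal. This answers questions in \cite[Remark 7.8 and Problem 9.2]{A}.

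For $k=1$ an additive extension always exists, since the zero subspace has codimension $m$. By Theorem~\ref{thm:general} and~\cite{AG}, the question of the introduction is therefore reduced to the following one, which includes \cite[Conjecture 8.1(ii)]{A} and which we do not settle.

\begin{prob}
For which primes $p$ and integers $k\ge2$, besides $(p,k)=(2,2)$, $(3,2)$ and $(2,3)$, does every extendable additive $(n,k,d)_{p^2/p}$-code have an additive extension?
\end{prob}

\end{document}
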